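\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Eu}{\operatorname{Eu}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{theorem}

\title[On $H^1$-trivial del Pezzo surfaces]
{A short proof of Prokhorov's theorem on $H^1$-trivial del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's classification of minimal $H^1$-trivial
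actions of finite groups on del Pezzo surfaces. It uses no lists of groups or of
conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero.
A finite subgroup $G$ of the plane Cremona group $\Cr_2(\Bbbk)$ acts biregularly
on some smooth projective rational surface $X$. The pair $(X,G)$ is called
\emph{$H^1$-trivial} if $H^1(H,\Pic(X))=0$ for all subgroups $H\subset G$. This
is a necessary condition for stable linearizability \cite{BP}. The pair is
\emph{minimal} if every equivariant birational morphism from $X$ to a smooth
projective $G$-surface is an isomorphism. Our purpose is to reprove the main
theorem of \cite{P}.

\begin{theorem}[{Prokhorov \cite[Theorem 1.2]{P}}]\label{main}
For a minimal pair $(X,G)$, where $X$ is a del Pezzo surface and
$G\subset\Aut(X)$ is finite, the following conditions are equivalent.
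\begin{enumerate}
\item[(i)] The pair $(X,G)$ is $H^1$-trivial.
\item[(ii)] No element $g\ne1$ of $G$ fixes pointwise a curve of positive genus.
\item[(iii)] Either $K_X^2\ge5$, or in suitable coordinates $X\subset\PP^4$ is the
surface
\begin{equation}\label{surface}
x_1^2+\zeta x_2^2+\zeta^2x_3^2+x_4^2=x_1^2+\zeta^2x_2^2+\zeta x_3^2+x_5^2=0,
\end{equation}
where $\zeta$ is a primitive cube root of unity, and
$G=\langle\gamma,\beta\rangle\simeq(\ZZ/3\ZZ)\rtimes(\ZZ/4\ZZ)$, where
\begin{equation}\label{action}
\begin{aligned}
\gamma(x_1,\dots,x_5)&=(x_2,x_3,x_1,\zeta x_4,\zeta^2x_5),\\
\beta(x_1,\dots,x_5)&=(x_1,x_3,x_2,-x_5,x_4).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

The substance of the theorem is (ii)$\Rightarrow$(iii). In degrees $3$ and $2$
the proof in \cite{P} runs through the orders of elements of the Weyl groups of
types $\mathrm E_6$ and $\mathrm E_7$, with the help of the Atlas of finite
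groups. In degree $1$ it studies the action on the singular anticanonical curves.
In degree $4$ it examines each of the seven groups that can act on the pencil of
quadrics.

Condition (ii) had been studied earlier by Blanc \cite{Bl} for abelian groups,
and by Xu \cite{Xu} for arbitrary ones. Xu relied on the Dolgachev--Iskovskikh
classification \cite{DI} and asked for an argument less dependent on it; the pair
\eqref{surface}--\eqref{action} is overlooked in his statement. For Galois
actions, the analogue of (i) is analysed in \cite{KST} in degree $4$, and in
\cite{TY}, by computer, in degrees $\le3$. Recently Tschinkel and Zhang \cite{TZ}
showed that the action \eqref{action} is stably linearizable. None of these
results is used below.

Two observations replace the enumerations of \cite{P}.
\begin{itemize}
\item In degree $\le3$ only the \emph{parity} of the order of an element matters.
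An automorphism of odd order cannot interchange two points, and this gives it
three fixed points. An element of even order is controlled by the involution
among its powers.
\item In degree $4$, minimality forces $G$ to interchange the two rulings on at
least four of the five singular quadrics through $X$. The elements which do so
determine both $X$ and $G$.
\end{itemize}

We prove (i)$\Rightarrow$(ii) in Proposition \ref{i-ii}, and
(iii)$\Rightarrow$(i) in Propositions \ref{large} and \ref{exceptional}. The
implication (ii)$\Rightarrow$(iii) consists of Propositions \ref{quartic} and
\ref{small}. Minimal pairs with $\rk\Pic(X)^G=2$ are covered as well as those
with $\rk\Pic(X)^G=1$. The separate results of \cite[\S8]{P} on general conic
bundles are not discussed.

Several ingredients are borrowed. Averaging the Lefschetz formula over $G$ is the
standard test of minimality \cite{DI,Xu,P}. The normal forms of involutions in
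\S\ref{sec-small}, the idea of offsetting a negative trace on a cubic surface by
the trace of an involution, and the description of the diagonal subgroup in
degree $4$ are taken from \cite{P}. Proposition \ref{i-ii} is due to Bogomolov
and Prokhorov \cite{BP}, and we prove it by an abridged form of Shinder's
argument \cite{Sh}. Proposition \ref{large} is well known; for presentations of
$\Pic(X)$ like those in its proof see \cite{CKM,Gi}. All of this is proved here.
Apart from textbook topology and group theory, we assume only the classical
projective models of del Pezzo surfaces \cite[Ch.~8]{Do} and the facts recalled
in \ref{minimal} and \ref{lefschetz}.

\section{Preliminaries}

\begin{say}{\bf Notation.}
Throughout, $X$ is a del Pezzo surface of degree $d=K_X^2$, and
$G\subset\Aut(X)$ is a finite group. A \emph{line} on $X$ is a $(-1)$-curve. We
write $X^g$ for the fixed locus of $g$, $\tr(g)$ for the trace of $g$ on
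$K_X^\perp\subset\Pic(X)\otimes\QQ$, and $\Eu$ for the topological Euler number.
The labels (i)--(iii) refer to Theorem \ref{main}.

The pair $(X,G)$ is defined over a countable algebraically closed field. Neither
minimality nor any of (i)--(iii) is affected by an extension of algebraically
closed fields. So we assume that $\Bbbk=\CC$.
\end{say}

\begin{say}{\bf Minimal pairs.}\label{minimal}
If $(X,G)$ is minimal, then either $\rk\Pic(X)^G=1$, or $\rk\Pic(X)^G=2$ and
there is an equivariant conic bundle $X\to\PP^1$ \cite{Is}. Such a bundle has
$8-d$ degenerate fibers, each consisting of two lines which meet transversally.
These two lines are interchanged by some element of $G$, since otherwise the
orbit of one of them could be contracted.
\end{say}

\begin{say}{\bf Fixed points.}\label{lefschetz}
For $1\ne g\in G$ the locus $X^g$ is a disjoint union of points and smooth
curves. The topological Lefschetz formula and character theory give
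\begin{equation}\label{trace}
\tr(g)=\Eu(X^g)-3,\qquad \rk\Pic(X)^G=1+\frac1{|G|}\sum_{g\in G}\tr(g).
\end{equation}
The holomorphic Lefschetz formula \cite[\S4]{AS} for $\mathcal O_X$ expresses $1$
as a sum of contributions of the components of $X^g$. In particular,
$X^g\neq\emptyset$. A rational curve $C$, on whose conormal bundle $g$ acts by
$\lambda\ne1$, contributes
\[
\frac1{1-\lambda}-\frac{\lambda\,C^2}{(1-\lambda)^2}.
\]
If this equals $1$, then the root of unity $\lambda=1-C^2$ is an integer, so
$\lambda=-1$. Therefore
\begin{equation}\label{notP1}
X^g\not\simeq\PP^1\quad\text{if $g$ has odd order.}
\end{equation}
\end{say}

\begin{lemma}\label{anticanonical}
If $d\le4$ and \textup{(ii)} holds, then no element $g\ne1$ of $G$ fixes
pointwise the support of a divisor $D\in|-K_X|$.
\end{lemma}

\begin{proof}
Suppose it does. As $D$ is connected and $X^g$ is smooth, $D=mC$ for a smooth
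irreducible curve $C$. Intersecting with a line gives $m=1$, so $C$ has genus $1$
by adjunction.
\end{proof}

\begin{proposition}\label{i-ii}
Condition \textup{(i)} implies \textup{(ii)}.
\end{proposition}

\begin{proof}
It suffices to show that $H^1(X^P,\ZZ)=0$ for each subgroup $P\subset G$ of prime
order $p$. We use Borel equivariant cohomology with integer coefficients. The
nonzero cohomology groups of $X$ are $\ZZ$, $\Pic(X)$, $\ZZ$, in degrees $0,2,4$.
By (i) and periodicity, these $P$-modules have no cohomology in odd degrees. So
the spectral sequence $H^a(P,H^b(X))\Rightarrow H^{a+b}_P(X)$ gives $H^5_P(X)=0$.
The action is free outside $X^P$, whence $H^6_P(X,X^P)=H^6(X/P,X^P)=0$. The exact
sequence of the pair now yields
\[
0=H^5_P(X^P)=H^5(BP\times X^P)\supset H^4(BP)\otimes H^1(X^P).
\]
Since $H^4(BP)\simeq\ZZ/p\ZZ$, the free abelian group $H^1(X^P)$ vanishes.
\end{proof}

\section{Del Pezzo surfaces of degree at least $5$}

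\begin{say}\label{permutation}
A \emph{permutation module} is a lattice with a basis permuted by the group. By
Shapiro's lemma, $H^1$ of any subgroup with coefficients in such a module, or in
a direct summand of it, is zero. If $X$ has an equivariant birational morphism to
$\PP^2$ or $\PP^1\times\PP^1$, then $\Pic(X)$ is a permutation module. Indeed, a
permuted basis consists of the contracted lines together with the pull-back of a
line of $\PP^2$, or of the two rulings.
\end{say}

\begin{proposition}\label{large}
If $d\ge5$, then $(X,G)$ is $H^1$-trivial.
\end{proposition}

\begin{proof}
If $d\ge7$, then $X$ is $\PP^1\times\PP^1$ or has a unique contraction to
$\PP^2$, and \ref{permutation} applies. For $d=6,5$ let $h,l_1,\dots,l_{9-d}$ be
the usual basis of $\Pic(X)$, and put $c_i=h-l_i$ and $q=2h-\sum l_i$.

If $d=6$, then $G$ permutes the three conic classes $c_i$, and also the classes
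$h,q$ of the two contractions to $\PP^2$. If $d=5$, then $G$ permutes the five
conic classes $c_i,q$ and fixes $-K_X$. In each case the listed classes generate
$\Pic(X)$ with a single relation, respectively
\[
c_1+c_2+c_3-h-q=0,\qquad c_1+c_2+c_3+c_4+q-2(-K_X)=0.
\]
Thus $\Pic(X)=M/\ZZ v$ for a permutation module $M$ and an invariant vector $v$.
Define an invariant map $M\to\ZZ$ by sending the generator $-K_X$ to $2$ and all
other generators to $1$. It sends $v$ to $1$, so $M\simeq\Pic(X)\oplus\ZZ$.
\end{proof}

\section{Quartic del Pezzo surfaces}

\begin{say}\label{setup4}
Let $d=4$. We recall the classical description of $X$; see \cite[\S8.6]{Do}. The
anticanonical model is
\[
\textstyle\sum_{i=1}^5a_ix_i^2=\sum_{i=1}^5b_ix_i^2=0,
\]
where the five points $\theta_i=b_i/a_i\in\PP^1$ are distinct. They correspond to
the singular quadrics $Q_i\supset X$. An automorphism $g$ induces a permutation
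$\bar g\in\Sym_5$ of the $\theta_i$, realized by a M\"obius transformation. Hence
\emph{$\bar g$ is trivial if it fixes three indices}. The kernel
$A\simeq(\ZZ/2\ZZ)^4$ of $g\mapsto\bar g$ is generated by the sign changes
$\tau_i\colon x_i\mapsto-x_i$, with $\tau_1\cdots\tau_5=1$. Its nontrivial
elements are the $\tau_i$ and the $\tau_i\tau_j$.

The two families of planes on $Q_i$ cut out pencils of conics, with classes $c_i$
and $c_i'$. These ten are all the conic pencils on $X$, and two of them with
different indices have intersection number $1$. The vectors $e_i=c_i-c_i'$ form a
basis of $K_X^\perp$. Automorphisms act on it through the Weyl group of type
$\mathrm D_5$, that is, $ge_i=\pm e_{\bar g(i)}$ with an even number of minus
signs.

Say that $g$ \emph{reverses} the index $i$ if $ge_i=-e_i$. Call a cycle of
$\bar g$ of length $n$ \emph{negative} if $g^n$ reverses its indices. Thus
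\emph{the number of negative cycles is even}. A reflection of a smooth quadric
surface interchanges its rulings. So $\tau_i$ reverses all indices except $i$,
and $\tau_i\tau_j$ reverses exactly $i$ and $j$.
\end{say}

\begin{proposition}\label{exceptional}
The pair \eqref{surface}--\eqref{action} is $H^1$-trivial.
\end{proposition}

\begin{proof}
The element $\gamma$ has order $3$ and $\bar\gamma$ fixes $4$ and $5$, so
$\gamma$ fixes $c_4$ and $c_5$. Since $\beta^2=\tau_4\tau_5$ fixes $c_2$, the
element $\beta$ interchanges $c_2$ and $\beta c_2\in\{c_3,c_3'\}$. Thus each of
the Sylow subgroups $\langle\gamma\rangle$ and $\langle\beta\rangle$ preserves a
pair of conic pencils with intersection number $1$. Such a pair defines an
equivariant birational morphism to $\PP^1\times\PP^1$. By \ref{permutation},
$H^1(P,\Pic(X))=0$ for every $P\subset G$ of prime power order. This suffices,
because a cohomology class of a finite group vanishes if its restrictions to the
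Sylow subgroups do.
\end{proof}

\begin{proposition}\label{quartic}
A minimal pair of degree $4$ satisfying \textup{(ii)} is isomorphic to
\eqref{surface}--\eqref{action}.
\end{proposition}

\begin{proof}
\emph{Step 1: reversed indices.}
If no element of $G$ reverses $i$, then the invariant vector $\sum_{g\in G}ge_i$
has a nonzero $e_i$-coordinate. By \ref{minimal}, the space $(K_X^\perp)^G$ is
either zero or spanned by a single $e_j$. Hence at least four indices are
reversed by elements of $G$.

Let $S$ be the set of indices reversed by elements of $G\cap A$. It is
$G$-invariant. By Lemma \ref{anticanonical}, $G$ contains no $\tau_i$, and
therefore no two elements $\tau_i\tau_j$, $\tau_k\tau_l$ with disjoint pairs of
indices. If $G$ contains $\tau_i\tau_j$ and $\tau_i\tau_k$, it also contains
$\tau_j\tau_k$, and a pair meeting all three of these pairs lies in $\{i,j,k\}$.
Thus $|S|\le3$.

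\emph{Step 2: the reversing elements.}
By Step 1 there is a reversed index $i\notin S$. For any such $i$ choose
$g_i\in G$ reversing it. Passing to an odd power, we may assume that the order of
$g_i$ is a power of $2$. As $i\notin S$, we have $\bar g_i\neq1$. So $\bar g_i$
acts on the other four indices as a $4$-cycle or as a product of two
transpositions. The cycle $(i)$ is negative, so exactly one other cycle is
negative. A negative $4$-cycle would give $g_i^4=\tau_i$, which is excluded.
Hence
\[
\bar g_i=(jk)(lm),\qquad g_i^2=\tau_l\tau_m,
\]
where $(lm)$ is the negative transposition. The set $S$ contains $l$ and $m$, is
$\bar g_i$-invariant, omits $i$, and has at most three elements. So $S=\{l,m\}$.

Number the indices so that $S=\{4,5\}$ and both $1$ and $2$ are reversed. Put
$\delta=\tau_4\tau_5$. We have shown that
\[
G\cap A=\langle\delta\rangle,\qquad \bar g_1=(23)(45),\qquad
\bar g_2=(13)(45),\qquad g_1^2=\delta.
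\]
The image of $G$ in $\Sym_5$ acts faithfully on $\{1,2,3\}$. Hence it is
$\langle\bar g_1,\bar g_2\rangle\simeq\Sym_3$, and $|G|=12$.

\emph{Step 3: coordinates.}
The M\"obius transformation induced by $g_1g_2$ fixes $\theta_4,\theta_5$ and
permutes $\theta_1,\theta_2,\theta_3$ cyclically. Interchanging $4$ and $5$ if
necessary, we can choose the basis of the pencil of quadrics so that
$(\theta_1,\dots,\theta_5)=(1,\zeta,\zeta^2,0,\infty)$. After rescaling the
$x_i$, the equations of $X$ become \eqref{surface}.

By Sylow's theorem in $A\rtimes\langle\gamma\rangle$, after conjugating $G$ by an
element of $A$ we have $\gamma\in G$. The subgroup $\langle\gamma,\delta\rangle$
is cyclic of index $2$, so $\langle\gamma\rangle$ is normal in $G$. Write
$g_1=a\beta$ with $a\in A$. Both $g_1$ and $\beta$ conjugate $\gamma$ to
$\gamma^{-1}$. So $a$ commutes with $\gamma$, that is,
$a\in\{1,\delta,\tau_4,\tau_5\}$. The last two values give
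$g_1^2=\tau_4\tau_5\beta^2=1$, whereas $g_1^2=\delta$. Hence $a\in G$ and
$G=\langle\gamma,\beta\rangle$.
\end{proof}

\section{Del Pezzo surfaces of degree at most $3$}\label{sec-small}

\begin{say}\label{setup3}
In this section we assume that $d\le3$ and that (ii) holds. If $d=3$, then $X$ is
a cubic surface in $\PP^3$ and $G$ acts by projective transformations. If $d=2$
or $1$, then $X$ is a hypersurface
\[
y^2=f(x_0,x_1,x_2)\quad\text{in}\quad\PP(1,1,1,2)\quad\text{or}\quad\PP(1,1,2,3),
\]
respectively, and for $d=1$ the form $f$ contains the monomial $x_2^3$. The
natural action of $G$ on the anticanonical ring preserves $\CC[x_0,x_1,x_2]$ and
$\CC y$. So any given $g\in G$ is diagonal in suitable coordinates of this kind.
We then write $g=(a_0,a_1,a_2;b)$, up to the weighted action of $\CC^*$. For an
involution all entries can be taken to be $\pm1$. The involution $(1,1,1;-1)$
fixes a curve of genus $3$ or $4$, so it is not in $G$.
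\end{say}

\begin{lemma}\label{odd}
If $g\in G$ has odd order, then $\tr(g)\ge0$.
\end{lemma}

\begin{proof}
Let $g\neq1$. The components of $X^g$ are points and rational curves. By
\eqref{trace} and \eqref{notP1}, it is enough to find three fixed points.

If $d\le2$, then $g$ fixes the three coordinate points of $\PP(1,1,1)$ or
$\PP(1,1,2)$. Each of them has one or two preimages on $X$, and these are fixed
because $g$ has odd order.

Let $d=3$, and suppose that $X^g$ has at most two points. Take $P\in X^g$. The
subspace $T_PX\subset T_P\PP^3$ has an invariant complement, so there is an
invariant line $\ell\subset\PP^3$ transversal to $X$ at $P$. Its two remaining
points of intersection with $X$ are fixed, because $g$ has odd order. They must
therefore coincide. So $X^g=\{P,Q\}$, and the line $PQ$ is transversal to $X$ at
$P$ and tangent at $Q$. The same argument, starting from $Q$, shows that this
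line is transversal at $Q$, a contradiction.
\end{proof}

We turn to elements of even order.

\begin{lemma}\label{even3}
Let $d=3$, and let $\tau\in G$ be an involution. Then the sum of $\tr(g)$ over
all $g\in G$ with $\tau\in\langle g\rangle$ is nonnegative.
\end{lemma}

\begin{proof}
By Lemma \ref{anticanonical}, $\tau=\diag(1,1,-1,-1)$ in suitable coordinates.
After interchanging the two pairs of coordinates if necessary, the equation of
$X$ is invariant, and so has the form
\[
F=c(x_1,x_2)+x_1q_1(x_3,x_4)+x_2q_2(x_3,x_4).
\]
Since $X$ is smooth, $c$ has three distinct roots and $q_1,q_2$ have no common
root. The pencil spanned by $q_1,q_2$ then contains exactly two squares, and we
may assume that $q_1=x_3^2$ and $q_2=x_4^2$. We have $X^\tau=L\sqcup T$, where
$L$ is the line $x_1=x_2=0$ and $T$ is the set of three roots of $c$ on the line
$L'=\{x_3=x_4=0\}$.

If $\tau\in\langle g\rangle$, then $X^g=L^g\sqcup T^g$ and $\Eu(L^g)=2$. Hence
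$\tr(g)=|T^g|-1$. In particular $\tr(\tau)=2$, and it remains to show that at
most two of these elements $g$ permute $T$ cyclically.

Such an element preserves $L$ and $L'$ and acts on $L'$ with order $3$. It
permutes the two points $(x_1:x_2)$ for which $x_1x_3^2+x_2x_4^2$ is a square, so
it fixes both. Scale $g$ so that it acts on $(x_1,x_2)$ as $\diag(1,\omega)$,
where $\omega=\zeta^{\pm1}$. The roots of $c$ form an orbit, so $c$ is a
combination of $x_1^3$ and $x_2^3$. Thus $c$ is invariant, and hence so is $F$.
This forces $g=\diag(1,\omega,\pm1,\pm\omega)$. The involution in
$\langle g\rangle$ can only be $g^3$, so both signs are minus. This leaves two
possibilities for $g$.
\end{proof}

\begin{lemma}\label{even2}
If $d=2$, then every $g\in G$ of even order is an involution with exactly four
fixed points. In particular, $\tr(g)=1$.
\end{lemma}

\begin{proof}
Diagonalize $g$, and let $\tau=g^m$ be the involution in $\langle g\rangle$. By
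\ref{setup3}, after permuting the $x_i$ we have $\tau=(-1,1,1;\pm1)$. The last
sign is minus by Lemma \ref{anticanonical}. As $f$ is $\tau$-invariant,
\[
f=\alpha x_0^4+x_0^2f_2(x_1,x_2)+f_4(x_1,x_2).
\]
By smoothness, $\alpha\ne0$ and $f_4$ has distinct roots. So $X^\tau$ consists of
the four points $x_0=y=f_4=0$.

Write $g=(1,a,b;\varepsilon)$. Since $\alpha\neq0$, the form $f$ is invariant and
$\varepsilon=\pm1$. From $g^m=\tau=(1,-1,-1;-1)$ we see that $m$ is odd and
$a^m=b^m=-1$. Having distinct roots, $f_4$ contains $x_1^4$, or $x_2^4$, or both
$x_1^3x_2$ and $x_1x_2^3$. In each case $a^8=1$ or $b^8=1$; say $a^8=1$. As
$(-a)^m=1$ with $m$ odd, we get $a=-1$. Then $g^2=(1,1,b^2;1)$ fixes the curve
$x_2=0$ pointwise, and $g^2=1$ by Lemma \ref{anticanonical}.
\end{proof}

\begin{lemma}\label{even1}
If $d=1$, then $G$ has odd order.
\end{lemma}

\begin{proof}
Let $\tau\in G$ be an involution, written with entries $\pm1$. It leaves $x_2$
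unchanged, because the equation of $X$ contains $y^2$ and $x_2^3$. Since
$(-1,-1,1;-1)$ acts trivially, we may assume that $\tau=(\pm1,\pm1,1;1)$. One
minus sign contradicts Lemma \ref{anticanonical}. Two minus signs give
$\tau=(1,1,1;-1)$, which is not in $G$.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{small}
A pair of degree $d\le3$ satisfying \textup{(ii)} is not minimal.
\end{proposition}

\begin{proof}
Suppose that it is minimal. Each element of even order has exactly one involution
among its powers. So Lemmas \ref{odd}--\ref{even1} give
\[
\sum_{g\in G}\tr(g)\ge\tr(1)=9-d>0.
\]
By \eqref{trace} and \ref{minimal}, $X$ has an equivariant conic bundle. Let $C$
be the class of a fiber. If $d=3$, then $-K_X-C$ has degree $1$ and square $-1$.
It is thus the class of a $G$-invariant line, contrary to minimality.

If $d\le2$, take $g\in G$ interchanging the components of a degenerate fiber. It
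has even order, so by Lemmas \ref{even2} and \ref{even1} it is an involution with
isolated fixed points. It therefore acts as $-1$ on the tangent plane at the
singular point of the fiber. But then it preserves the tangent direction of each
component, a contradiction.
\end{proof}

\end{document}
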